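\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LI}{\mathcal{L}^{\mathrm{int}}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\HHH}{\mathcal{H}}
\newcommand{\vgrr}{\mathcal{V}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\Poin}{\mathrm{Poin}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\uC}{\underline{C}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{coro}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{Cubes of Chambers and the Varchenko-Gel'fand Ring of a Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

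\begin{abstract}
Dorpalen-Barry found presentations and a no broken circuit basis for the Varchenko-Gel'fand ring of a cone and for its associated graded ring. We give a short, self-contained proof of her theorem that does not count chambers. Each no broken circuit set determines a cube of chambers in the cone, and alternating sums over these cubes pair unitriangularly with the proposed basis. The same argument gives a short proof of the corresponding theorem for conditional oriented matroids.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a central arrangement of hyperplanes in a real vector space. Varchenko and Gel'fand \cite{VG} filtered the ring of integer-valued functions on its chambers by degree in the Heaviside functions, and determined the relations among these functions. Gel'fand and Rybnikov \cite{GR} and Cordovil \cite{Cordovil} carried the theory over to oriented matroids. Dorpalen-Barry \cite{DB} extended it to cones of $\A$, and Dorpalen-Barry, Proudfoot, and Wang \cite{DPW} to conditional oriented matroids.

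The purpose of this paper is to simplify the proof of the main theorem of \cite{DB}. The proofs in \cite{DB} and \cite{DPW} both rest on a separate enumerative theorem, which says that there are as many chambers as no broken circuit sets. In \cite{DB} this comes from Zaslavsky's formula for cones \cite{Zaslavsky} and Rota's theorem \cite{Rota}, and a rank comparison over $\Z$ then turns a spanning set into a basis. In \cite{DPW} it requires a theory of circuits of conditional oriented matroids, which the authors describe as the hardest part of their proof of the presentations.

We replace the enumeration and the rank comparison by one observation. \emph{A no broken circuit set $N$ determines a cube of $2^{\#N}$ chambers, with coordinates indexed by $N$, on which the $i$th Heaviside function is constant or depends on a single coordinate, of index at most $i$.} Linear independence can be read off from this. The proof never leaves the given arrangement, so there is no deletion or restriction. It uses only linear algebra and the nearest point of a polytope, and Zaslavsky's formula comes out as a corollary.

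Several ingredients are old. Alternating sums over the chambers around a flag are the \emph{flag cochains} of \cite{VG}. They were developed for oriented matroids by Denham \cite{Denham} and by Shaw and Yuen \cite{SY}, who use them to give bases for the graded pieces of the dual filtration. Functionals dual to no broken circuit monomials also appear as iterated residues in the work of Szenes \cite{Szenes} and of Cordovil and Forge \cite{CF}. The spanning half of our proof follows \cite{DB}, with a direct argument in place of oriented matroid duality. Our contribution is to build the cubes inside the cone from a triangular system of vectors, and to use the resulting index inequality to prove independence in all degrees at once, with no prior knowledge of the ring.

\subsection{Structure of this Paper}

Section \ref{sec:results} states the results and Section \ref{sec:example} works out an example. Section \ref{sec:background} collects elementary facts about circuits and monomial orders. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. Section \ref{sec:com}, which is not needed for Theorem \ref{thm:main}, applies the same argument to conditional oriented matroids.

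\subsection{Statement of Main Results}\label{sec:results}

Write $\A=\{H_1,\dots,H_n\}$, where the $H_i=v_i^\perp$ are distinct hyperplanes in $V=\R^\ell$. Fix a set of \emph{walls} $W\subseteq[n]$, possibly empty or redundant, and consider the \emph{cone}
\[
\K=\{p\in V\mid v_w\cdot p>0\text{ for all }w\in W\}.
\]
Let $VG(\K)$ be the ring of $\Z$-valued functions on the chambers of $\A$ contained in $\K$. If a point $p$ lies in such a chamber, we write $f(p)$ for the value of $f$ on that chamber. The \emph{Heaviside function} $x_i$ is $1$ where $v_i\cdot p>0$ and $0$ where $v_i\cdot p<0$. Let
\[
\varphi:\Z[e_1,\dots,e_n]\longrightarrow VG(\K),\qquad e_i\longmapsto x_i,
\]
and let $F_d$ be the image of the polynomials of degree at most $d$, with $F_{-1}=0$. The associated graded ring is $\vgrr(\K)=\bigoplus_{d\ge0}F_d/F_{d-1}$, and its Hilbert series records the ranks of the summands.

For $S\subseteq[n]$ put $e_S=\prod_{i\in S}e_i$, $x_S=\varphi(e_S)$, and $X_S=\bigcap_{i\in S}H_i$. The subspaces $X_S$ that meet $\K$ form a poset $\LI(\K)$ under reverse inclusion. With $\mu$ its M\"obius function, the \emph{Poincar\'e polynomial} is
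\[
\Poin(\K,t)=\sum_{X\in\LI(\K)}|\mu(V,X)|\,t^{\codim X}.
\]

A \emph{circuit} is a minimal set $\uC\subseteq[n]$ indexing linearly dependent vectors. A dependency $\sum\lambda_iv_i=0$ with support $\uC$ gives a \emph{signed circuit} $C=(C^+,C^-)$, where $C^+$ and $C^-$ index the positive and the negative coefficients. Its negative gives $-C=(C^-,C^+)$. A \emph{broken circuit} is a circuit with its least element removed. We call $N\subseteq[n]$ a \emph{$\K$-NBC set}, and write $N\in NBC(\K)$, if $N$ contains no broken circuit and $X_N$ meets $\K$. Finally, put
\[
P_C=e_{C^+}\prod_{j\in C^-}(e_j-1),
\]
and let $\GGG$ be the set of polynomials in Figure \ref{fig:relations}. We write $\init_{\deg}(g)$ for the homogeneous part of $g$ of top degree.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{|l|c|c|c|c|}\hline
 & indexed by & $g\in\GGG$ & $\init_{\deg}(g)$ & $\init_\prec(g)$\\ \hline\hline
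{\sf Idempotent} & $i\in[n]$ & $e_i^2-e_i$ & $e_i^2$ & $e_i^2$\\ \hline
{\sf Unit} & $i\in W$ & $e_i-1$ & $e_i$ & $e_i$\\ \hline
{\sf Cone Circuit} & $\emptyset\ne W\cap\uC\subseteq C^+$ & $e_{C^+\setminus W}\prod_{j\in C^-}(e_j-1)$ & $e_{\uC\setminus W}$ & $e_{\uC\setminus W}$\\ \hline
{\sf Circuit} & $W\cap\uC=\emptyset$ & $P_C-P_{-C}$ & $\sum_{i\in\uC}\pm e_{\uC\setminus i}$ & $e_{\uC\setminus\min\uC}$\\ \hline
\end{tabular}
\caption{The relations $\GGG$ of \cite{DB}. Here $C$ ranges over signed circuits, and the sign in the last row is $\pm$ for $i\in C^\pm$. The last column gives the leading monomial for any monomial order $\prec$ that refines degree and has $e_1\prec\dots\prec e_n$.}
\label{fig:relations}
\end{figure}

\begin{thm}[Dorpalen-Barry {\cite[Theorem 1]{DB}}]\label{thm:main}
For every cone $\K$, sending $e_i$ to $x_i$ and to its class in $F_1/F_0$ induces ring isomorphisms
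\[
\Z[e_1,\dots,e_n]/(\GGG)\cong VG(\K)
\qquad\text{and}\qquad
\Z[e_1,\dots,e_n]/(\init_{\deg}(\GGG))\cong\vgrr(\K).
\]
The monomials $e_N$ with $N\in NBC(\K)$ give a $\Z$-basis of each ring, and
\[
\Hilb(\vgrr(\K),t)=\sum_{N\in NBC(\K)}t^{\#N}=\Poin(\K,t).
\]
\end{thm}

The rank of $VG(\K)$ is the number of chambers in $\K$, so we recover an input of the original proof.

\begin{coro}[Zaslavsky \cite{Zaslavsky}]
The cone $\K$ contains exactly $\Poin(\K,1)$ chambers.
\end{coro}

The terms in the next statement are defined in Section \ref{sec:com}.

\begin{thm}[Dorpalen-Barry, Proudfoot, and Wang \cite{DPW}]\label{thm:com}
Let $\MM$ be a conditional oriented matroid on $[n]$. The ring of $\Z$-valued functions on its topes is $\Z[e_1,\dots,e_n]/(\GGG_\MM)$, and the associated graded ring is $\Z[e_1,\dots,e_n]/(\init_{\deg}(\GGG_\MM))$. The monomials indexed by the NBC sets of $\MM$ give a $\Z$-basis of each. In particular, $\MM$ has as many topes as NBC sets.
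\end{thm}

\subsection{An example}\label{sec:example}

In $\R^3$ take
\[
v_1=(1,0,0),\quad v_2=(0,1,0),\quad v_3=(1,1,0),\quad v_4=(1,0,-1),\quad v_5=(0,0,1),
\]
and $W=\{5\}$. Up to sign, the {\sf Circuit} and {\sf Cone Circuit} relations are
\[
e_2e_3+e_1e_3-e_1e_2-e_3,\qquad e_4(e_1-1),\qquad e_2e_4(e_3-1).
\]
The $\K$-NBC sets are $\emptyset,1,2,3,4,12,13,24,34$, so $\Poin(\K,t)=1+4t+4t^2$.

To find a cube for $N=\{1,3\}$, start at $(0,0,1)\in X_N\cap\K$. Take a small step along $H_3$ to either side of $H_1$, and then a much smaller step to either side of $H_3$. In the four chambers reached,
\[
(x_1,x_2,x_3,x_4,x_5)=(y_1,\,1-y_1,\,y_3,\,0,\,1),\qquad y_1,y_3\in\{0,1\}.
\]
The alternating sum over these chambers extracts the coefficient of $y_1y_3$. It equals $1$ on $x_1x_3$ and $0$ on the other eight $\K$-NBC monomials, so $x_1x_3$ occurs in no linear relation among the nine.

\section{Background}\label{sec:background}

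\subsection{Circuits and the M\"obius Function}

The space $X_S^\perp$ is spanned by the $v_i$ with $i\in S$. If $S$ contains no broken circuit, then it contains no circuit, so these vectors are independent and $\codim X_S=\#S$.

The following lemma is the theorem of Whitney and Rota \cite{Whitney,Rota}, with its usual proof by a sign-reversing involution (see \cite{Sagan}). We need it only for the last equality in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:rota}
$\Poin(\K,t)=\sum_{N\in NBC(\K)}t^{\#N}$.
\end{lemma}

\begin{proof}
For $X\in\LI(\K)$ let $\nu(X)$ be the sum of $(-1)^{\#N}$ over the $\K$-NBC sets with $X_N=X$. Each of these has size $\codim X$, so it suffices to show that $\nu(X)=\mu(V,X)$. Clearly $\nu(V)=1$. For $X\ne V$, let $i$ be least with $H_i\supseteq X$. Adding or removing $i$ is an involution on the $\K$-NBC sets $N$ with $X_N\supseteq X$. Indeed, a broken circuit $\uC\setminus i_0$ inside $N\cup\{i\}$ would have to contain $i$, giving $i_0<i$ and $H_{i_0}\supseteq X_{N\cup\{i\}}\supseteq X$. Hence $\sum_{Y\supseteq X}\nu(Y)=0$, which is the recursion defining $\mu$.
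\end{proof}

\subsection{Monomial Orders}

Fix an order $\prec$ as in Figure \ref{fig:relations}, for instance the graded lexicographic order in which $e_n$ is the largest variable. It is a well-ordering of the monomials, it is preserved by multiplication, and $m\preceq m'$ implies $\deg m\le\deg m'$. The assertions of Theorem \ref{thm:main} do not depend on this choice. For each $g\in\GGG$, the polynomials $g$ and $\init_{\deg}(g)$ have the same leading monomial $\init_\prec(g)$, and its coefficient is $\pm1$.

\section{Relations, cubes of chambers, and the proof of Theorem \ref{thm:main}}\label{sec:proof}

We show that the relations hold, that they rewrite every monomial that is not $\K$-NBC, and that the $\K$-NBC monomials are independent. The first two steps follow \cite[Section 3]{DB}.

\begin{prop}\label{prop:relations}
The map $\varphi$ is surjective and vanishes on $\GGG$.
\end{prop}

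\begin{proof}
The indicator function of a chamber is a product of $n$ factors $x_i$ or $1-x_i$, so $\varphi$ is surjective. Clearly $x_i^2=x_i$, and $x_i=1$ for $i\in W$. Let $C$ be the signed circuit of a dependency $\sum\lambda_iv_i=0$. If $\varphi(P_C)$ were nonzero at $p$, then $\lambda_i(v_i\cdot p)>0$ for all $i\in\uC$, although these numbers sum to zero. So $\varphi(P_C)=0$ for every $C$. This gives the {\sf Circuit} relations and, since $x_i=1$ for $i\in W$, the {\sf Cone Circuit} relations.
\end{proof}

\begin{prop}\label{prop:span}
Every monomial other than the $e_N$ with $N\in NBC(\K)$ is divisible by $\init_\prec(g)$ for some $g\in\GGG$.
\end{prop}

\begin{proof}
The {\sf Idempotent} and {\sf Unit} relations leave only the monomials $e_S$ with $S\cap W=\emptyset$. If $S$ contains a broken circuit $\uC\setminus i_0$, then $W\cap\uC\subseteq\{i_0\}$. So $C$ or $-C$ gives a {\sf Circuit} or {\sf Cone Circuit} relation, and in either case the leading monomial is $e_{\uC\setminus i_0}$.

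Otherwise $S$ is independent and $X_S\cap\K=\emptyset$, so $W\neq\emptyset$. We use the standard proof of Gordan's theorem \cite{Gordan}. Project the vectors $v_w$, $w\in W$, orthogonally onto $X_S$, and let $p$ be the point of their convex hull nearest to the origin. Then $v_w\cdot p\ge p\cdot p$ for all $w\in W$. As $p\notin\K$, this forces $p=0$, so a convex combination of the $v_w$ lies in $X_S^\perp$. Thus there is a nonzero dependency $\lambda$ that is supported in $S\cup W$ and nonnegative on $W$. Choose one of minimal support.

Its support is a circuit. If not, some nonzero dependency $\eta$ has strictly smaller support. Since $S$ is independent, we may assume after a change of sign that $\eta_w>0$ for some $w\in W$. Let $t$ be the least ratio $\lambda_w/\eta_w$ over such $w$. Then $\lambda-t\eta$ is nonzero, is nonnegative on $W$, and has smaller support than $\lambda$, a contradiction. So $\lambda$ gives a signed circuit $C$ with $\uC\setminus W\subseteq S$ and, as $S$ is independent, $\emptyset\ne W\cap\uC\subseteq C^+$. The leading monomial $e_{\uC\setminus W}$ of its {\sf Cone Circuit} relation divides $e_S$.
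\end{proof}

\begin{prop}\label{prop:cube}
The functions $x_N$ with $N\in NBC(\K)$ are linearly independent.
\end{prop}

\begin{proof}
Suppose that $\sum_{M\in NBC(\K)}c_Mx_M=0$ is a nontrivial relation, and let $e_N$ be the largest monomial with $c_N\ne0$. Choose $u_0\in X_N\cap\K$. No $v_i$ lies in the span of $\{v_j\mid j\in N,\ j>i\}$, since otherwise $N$ would contain a broken circuit. So for each $i\in[n]$ we can choose $u_i\in V$ with
\[
v_i\cdot u_i=1\qquad\text{and}\qquad v_j\cdot u_i=0\quad\text{for all }j\in N\text{ with }j>i.
\]
Let $\kappa(i)$ be the least $k\ge0$ with $v_i\cdot u_k\ne0$. Then $\kappa(i)\le i$ for all $i$, and $\kappa(i)=i$ for $i\in N$.

For $T\subseteq N$ put
\[
p_T=u_0+\sum_{k\in T}\varepsilon^ku_k-\sum_{k\in[n]\setminus T}\varepsilon^ku_k .
\]
For small $\varepsilon>0$, every $p_T$ lies in the open set $\K$, and $v_i\cdot p_T$ has the sign of its lowest nonzero term, which has order $\varepsilon^{\kappa(i)}$. Hence $p_T$ lies in a chamber of $\K$, and
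\begin{equation}\label{eq:cube}
\begin{gathered}
x_i(p_T)\text{ depends on $T$ only through whether }\kappa(i)\in T,\\
\text{and for $i\in N$ it equals $1$ exactly when $i\in T$.}
\end{gathered}
\end{equation}

Define $\partial(f)=\sum_{T\subseteq N}(-1)^{\#(N\setminus T)}f(p_T)$. By \eqref{eq:cube}, $\partial(x_N)=1$. Suppose that $\partial(x_M)\ne0$. Then every $j\in N$ equals $\kappa(i_j)$ for some $i_j\in M$, for otherwise the terms indexed by $T$ and $T\cup\{j\}$ would cancel in pairs. The $i_j$ are distinct and $i_j\ge j$, so
\[
e_M\succeq\prod_{j\in N}e_{i_j}\succeq e_N .
\]
Therefore $\partial$ kills every other term of the relation, and $c_N=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\HHH$ be either $\GGG$ or $\init_{\deg}(\GGG)$. By Proposition \ref{prop:span}, a monomial that is not $\K$-NBC is congruent modulo $(\HHH)$ to an integer combination of smaller monomials. By induction along $\prec$, every polynomial of degree at most $d$ is congruent modulo $(\HHH)$ to an integer combination of the $e_N$ with $N\in NBC(\K)$ and $\#N\le d$.

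Taking $\HHH=\GGG$ and using Propositions \ref{prop:relations} and \ref{prop:cube}, we see that the $x_N$ with $\#N\le d$ form a basis of $F_d$. So the $x_N$ form a basis of $VG(\K)$, and those with $\#N=d$ give a basis of $F_d/F_{d-1}$. With Lemma \ref{lem:rota}, this gives the Hilbert series.

If $g\in\GGG$ has degree $d$, then $\varphi(\init_{\deg}(g))=\varphi(\init_{\deg}(g)-g)\in F_{d-1}$. Hence both ring maps
\[
\Z[e_1,\dots,e_n]/(\GGG)\longrightarrow VG(\K),\qquad
\Z[e_1,\dots,e_n]/(\init_{\deg}(\GGG))\longrightarrow\vgrr(\K)
\]
are well defined. Each takes the spanning family $(e_N)_{N\in NBC(\K)}$ to a basis, so each is an isomorphism.
\end{proof}

\begin{remark}
We divided only by $\pm1$, so the presentations and bases hold over any commutative coefficient ring. Also, setting $e_w=1$ for $w\in W$ turns $P_C-P_{-C}$ into a {\sf Circuit} relation, a {\sf Cone Circuit} relation up to sign, or zero. So $(\GGG)$ is generated by the {\sf Idempotent} and {\sf Unit} relations together with all the $P_C-P_{-C}$, which is the corollary to \cite[Theorem 1]{DB}.
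\end{remark}

\section{Proof of Theorem \ref{thm:com}}\label{sec:com}

For sign vectors $Y,Y'\in\{+,-,0\}^n$, the composition $Y\circ Y'$ is obtained by filling the zero entries of $Y$ with those of $Y'$. Say that $i$ \emph{separates} $Y$ and $Y'$ if $Y_i=-Y'_i\ne0$. A \emph{conditional oriented matroid} \cite{BCK} is a nonempty set $\MM$ of sign vectors, called \emph{covectors}, such that for all $Y,Y'\in\MM$:
\begin{itemize}
\item[{\sf (FS)}] $Y\circ(-Y')\in\MM$;
\item[{\sf (SE)}] if $i$ separates $Y$ and $Y'$, then some $Z\in\MM$ has $Z_i=0$ and agrees with $Y\circ Y'$ at every index that does not separate them.
\end{itemize}
Applying {\sf (FS)} twice gives $Y\circ Y'=Y\circ(-(Y\circ(-Y')))\in\MM$. A \emph{tope} is a covector with no zero entry. The Heaviside function $x_i$ is the indicator function of the topes with $i$th entry $+$.

The following definitions are from \cite{DPW}. Call a sign vector $C$ \emph{realized} if some covector agrees with $C$ on its support $\uC$. A \emph{circuit} is a sign vector of minimal support among those that are not realized. It is \emph{symmetric} if $-C$ is also a circuit. A set is \emph{NBC} if it contains neither $\uC$ for a circuit $C$, nor $\uC\setminus\min\uC$ for a symmetric circuit $C$. The set $\GGG_\MM$ consists of the $e_i^2-e_i$, the $P_C$ for circuits $C$, and the $P_C-P_{-C}$ for symmetric circuits $C$.

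\begin{proof}[Proof of Theorem \ref{thm:com}]
The analogues of Propositions \ref{prop:relations} and \ref{prop:span} are immediate from these definitions, so we need only construct the cubes. Let $N$ be NBC. We claim that there are covectors $U^0,\dots,U^n$ such that $U^k$ vanishes on $\{j\in N\mid j>k\}$, and such that $U^i_i$ is nonzero for $i\in[n]$ and equals $+$ for $i\in N$. Given these, put
\[
p_T=U^0\circ(\pm U^1)\circ\dots\circ(\pm U^n)\qquad(T\subseteq N),
\]
with the sign $+$ exactly at the indices in $T$. This is a tope, and \eqref{eq:cube} holds with $\kappa(i)$ the least $k$ such that $U^k_i\ne0$. Independence, the presentations, and the bases then follow exactly as in Section \ref{sec:proof}.

To prove the claim, suppose that $A\subseteq[n]$ contains the support of no circuit. Then every vector in $\{+,-\}^A$ extends to a covector. So does every vector in $\{+,-,0\}^A$, by induction on the number of zeros: replace one zero by $+$ and by $-$, extend both vectors, and apply {\sf (SE)}. Taking $A=N$ gives $U^0$. Taking $A=\{i\}\cup\{j\in N\mid j>i\}$ gives $U^i$, unless this set contains the support of a circuit $C$.

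In that case $i\notin N$ and $i=\min\uC$, so $C$ is not symmetric. Hence $-C$ is realized by a covector $Y$. The covector $U^0\circ(-Y)$ agrees with $C$ on $\uC\setminus i\subseteq N$, and it would also agree at $i$ if $U^0_i$ were zero. Since $C$ is not realized, $U^0_i\ne0$, and we may take $U^i=U^0$.
\end{proof}

\end{document}
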